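\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the divisorial Zariski decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\psef}{\mathcal{E}}
\newcommand{\dual}{\mathcal{E}^{\star}}
\newcommand{\MN}{\mathcal{MN}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent\emph{Proof}: }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\maketitle

\noindent\emph{Abstract}: Boucksom showed that a pseudo-effective $(1,1)$-class on a compact complex manifold splits canonically into a modified nef class and an exceptional divisor, and that orthogonality characterizes this splitting on a K\"ahler surface or a hyper-K\"ahler manifold. We give a short proof of both statements under the original hypotheses. The first comes from perturbing an extremal current by a divisor. The second has so far rested on the Nakai--Moishezon criterion for K\"ahler surfaces and on Huybrechts' description of the bimeromorphic K\"ahler cone. We replace both by a mass estimate, which uses no twistor family, bimeromorphic model or rational curve.

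\section{Introduction}

O.~Zariski [Zar62] split an effective divisor on a projective surface into two orthogonal pieces, one nef, the other effective with negative definite intersection matrix. S.~Boucksom [Bou04] extended this to an arbitrary pseudo-effective $(1,1)$-class $\alpha$ on a compact complex manifold $X$. His theorem has two halves. The first says that the minimal multiplicities of $\alpha$ along prime divisors define an exceptional effective $\R$-divisor $N(\alpha)$ with at most $\rho(X)$ components, and that $Z(\alpha)=\alpha-\{N(\alpha)\}$ is modified nef. The second concerns a K\"ahler surface or a hyper-K\"ahler manifold with its quadratic form. There the modified nef cone is dual to the pseudo-effective cone, exceptional means negative definite, and $\alpha=Z(\alpha)+\{N(\alpha)\}$ is the only orthogonal decomposition of its kind. We prove the first half as theorem 3.2 and the second as theorems 4.4, 4.6 and 4.7.

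In [Bou04], $N(\alpha)$ starts life as an infinite series of currents. Its finiteness comes last, after a dominated convergence argument, the concavity of $Z$, and a study of exceptional families by means of a Gauduchon metric. We prove finiteness first. A linear relation among the components could be added with either sign to a current with minimal singularities, and one of the signs would lower a Lelong number. The remaining assertions then take a few lines each. The closest earlier argument is that of N.~Nakayama [Nak04, III.1], who obtains linear independence on a projective manifold by computing how his multiplicities change when part of the negative part is removed.

The real difficulty is the duality of cones in the second half. Once it is known, the rest is linear algebra, for which we adapt the extremal argument of T.~Bauer [Bau09] (see also [BCK12]). Kapustka, Mongardi, Pacienza and Pokora [KMPP19] have already carried that argument over to symplectic varieties. Their proof treats effective divisors, and produces a positive part which is non-negative against divisors. To know that such a part is modified nef, and to reach transcendental classes, one still needs the duality. The proof in [Bou04] derives it from the Buchdahl--Lamari criterion [Buc99, Lam99] on a surface. In the hyper-K\"ahler case, every proof we know goes through bimeromorphic models, as constructed by D.~Huybrechts [Huy03b]. That construction compares a deformation of $X$ with a twistor family, takes a limit of graphs of isomorphisms, and analyses the components of the limit cycle.

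We argue as follows instead. A class $\alpha$ of the positive cone contains a positive current $T$ whose absolutely continuous part has large determinant. By the inequality between arithmetic and geometric means, this part alone accounts for all of $q(\alpha)$. The divisorial part $\Delta$ of $T$ therefore satisfies $q(\alpha,\Delta)\leq0$, and it must vanish when $\alpha$ is interior to the dual of the pseudo-effective cone.

This deduction is the new point of the note. The current $T$ comes from known ideas, and we give its construction in full. In the hyper-K\"ahler case it is the limit of K\"ahler forms used in [Huy03a] and [Bou02, \S4.4.3]. It requires the local Torelli theorem, Yau's theorem, and the Demailly--P\u{a}un theorem, the last being applied only to deformations of $X$ which contain no divisor. All three are also prerequisites of [Huy03b]. On a surface it requires only Hodge theory and the Hahn--Banach theorem, in the manner of [Buc99, Lam99]; a separation argument with a determinant bound appears in [Tos26, Proposition 2.3].

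The further topics of [Bou04], such as non-K\"ahler loci, linear series and the uniruledness of exceptional primes, are not treated here.

\section{Preliminaries}

\subsection{Classes and currents}

Let $X$ be a connected compact complex $n$-fold with a Hermitian form $\omega$. Unless otherwise stated, a \emph{current} is a closed real $(1,1)$-current. Its class $\{T\}$ is taken modulo $dd^c$-exact currents, in the finite dimensional space $H^{1,1}_{\partial\db}(X,\R)$, and each class contains smooth forms. The Chern classes of line bundles span a subspace $NS(X)_\R$, of dimension $\rho(X)$. We write $\alpha[-\ep\omega]$ for the set of currents $T\in\alpha$ with $T\geq-\ep\omega$.

Such a current has a generic Lelong number $\nu(T,D)\geq0$ along each prime divisor $D$, additive in $T$. It has a Siu decomposition [Siu74]
$$T=R+\sum_D\nu(T,D)[D],\qquad R\geq-\ep\omega,\qquad \nu(R,D)=0\ \text{ for all }D.$$
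This includes the case $\ep=0$. The sum is countable, and we call it the \emph{divisorial part} of $T$. Note also that a positive current whose class is zero vanishes, since its potential is plurisubharmonic on $X$.

\begin{defi}
A class $\alpha$ is pseudo-effective if it contains a positive current. It is modified nef if, for every $\ep>0$, some member of $\alpha[-\ep\omega]$ has no divisorial part. A finite family of primes is exceptional if no non-zero effective $\R$-divisor supported on it has modified nef class. An effective $\R$-divisor is exceptional if the family of its components is.
\end{defi}

The pseudo-effective and modified nef classes form convex cones $\psef$ and $\MN$. By weak compactness, $\psef$ is closed and contains $\MN$.

\subsection{Minimal singularities}

We recall the envelope construction of [DPS01].

\begin{lem}
If $\alpha\in\psef$ and $\ep>0$, there is $T_\ep\in\alpha[-\ep\omega]$ such that $\nu(T_\ep,x)\leq\nu(T,x)$ for all $T\in\alpha[-\ep\omega]$ and $x\in X$.
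\end{lem}

\pf fix a smooth form $\theta\in\alpha$. Each $T\in\alpha[-\ep\omega]$ can be written $\theta+dd^c\varphi$ with $\varphi\leq0$. The condition $T\geq-\ep\omega$ says that $\varphi+\psi$ is plurisubharmonic for every local smooth $\psi$ with $dd^c\psi\geq\theta+\ep\omega$. It therefore passes to the regularized supremum $\varphi_\ep$ of all these $\varphi$. A larger potential has smaller Lelong numbers, so $T_\ep=\theta+dd^c\varphi_\ep$ will do.\fin

\subsection{Regularization and products}

The rest of this section is needed only in section 4. We write $T_{ac}$ for the absolutely continuous part of $T$, seen as a form with $L^1$ coefficients. If $T$ is positive, so are $T_{ac}$ and $T-T_{ac}$. The next statement is Demailly's regularization theorem [Dem92], with the last clause added in [Bou02, Corollary 2.7].

\begin{theo}
Let $T$ be a positive current. There are currents $T_k\in\{T\}$ with $T_k\geq-\ep_k\omega$, $\ep_k\to0$, such that $T_k$ is smooth off an analytic set $A_k\subset\{x:\nu(T,x)>0\}$ along which its potentials have logarithmic poles, and such that $T_{k,ac}\to T_{ac}$ almost everywhere.
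\end{theo}

We also use the following case of the intersection theory of currents [Dem12, III.4]. If $R$ and $S$ are positive currents and $R$ is smooth off an analytic set of codimension at least $2$, then $R\wedge S$ is a well-defined closed $(2,2)$-current in the class $\{R\}\cdot\{S\}$. It is strongly positive, being locally a weak limit of products of $S$ with smooth positive $(1,1)$-forms.

\subsection{K\"ahler classes}

The following two theorems on a compact K\"ahler $n$-fold are used only in section 4.3.2.

\smallskip
\noindent\emph{Yau} [Yau78]: if $\alpha$ is a K\"ahler class, each smooth volume form of mass $\int\alpha^n$ equals $g^n$ for some K\"ahler form $g\in\alpha$.

\smallskip
\noindent\emph{Demailly--P\u{a}un} [DP04]: the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\alpha$ with $\int_Y\alpha^{\dim Y}>0$ for all irreducible analytic subsets $Y$.

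\section{The decomposition on a compact complex manifold}

\subsection{The negative part}

\begin{defi}
The minimal multiplicity of $\alpha\in\psef$ along a prime $D$ is
$$\nu(\alpha,D):=\sup_{\ep>0}\nu(T_\ep,D),$$
with $T_\ep$ as in lemma 2.2.
\end{defi}

The numbers $\nu(T_\ep,D)$ increase as $\ep$ decreases, and are bounded by $\nu(T,D)$ for any positive $T\in\alpha$. These are the multiplicities of [Bou04], since a very general point of $D$ computes $\nu(T_{1/k},D)$ for all integers $k$ at once.

\begin{theo}[Divisorial Zariski decomposition]
Let $\alpha$ be a pseudo-effective class on a compact complex manifold $X$.

\noindent(i) The primes $D$ with $\nu(\alpha,D)>0$ have linearly independent classes. Thus $N(\alpha):=\sum\nu(\alpha,D)D$ is an effective $\R$-divisor with at most $\rho(X)$ components.

\noindent(ii) The class $Z(\alpha):=\alpha-\{N(\alpha)\}$ is modified nef.

\noindent(iii) If $S$ is a positive current and $\alpha-\{S\}$ is modified nef, then $S\geq[N(\alpha)]$.

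\noindent(iv) The divisor $N(\alpha)$ is exceptional.
\end{theo}

\pf (i) Let $G=\sum a_jD_j$ be a finite real combination of such primes with $\{G\}=0$. Take $\ep$ so small that every $\nu(T_\ep,D_j)$ is positive. By the Siu decomposition, $T_\ep+t[G]$ lies in $\alpha[-\ep\omega]$ for all real $t$ near $0$. The minimality of $T_\ep$ gives $ta_j\geq0$ for both signs of $t$, so $G=0$.

(ii) Let $D_1,\dots,D_r$ be the components of $N(\alpha)$, and fix smooth forms $\theta_j\in\{D_j\}$. The Siu decomposition of $T_\ep$ involves no other prime, so it reads $T_\ep=R_\ep+\sum_j\nu(T_\ep,D_j)[D_j]$. The current
$$R_\ep-\sum_{j=1}^r\big(\nu(\alpha,D_j)-\nu(T_\ep,D_j)\big)\theta_j$$
lies in $Z(\alpha)$ and has no divisorial part. It is bounded below by $-\delta_\ep\omega$, where $\delta_\ep\to0$ with $\ep$.

(iii) Choose $R\geq-\ep\omega$ in $\alpha-\{S\}$ with no divisorial part. Then $R+S\in\alpha[-\ep\omega]$, so $\nu(T_\ep,D)\leq\nu(S,D)$ for all $D$. Let $\ep\to0$ and apply the Siu decomposition to $S$.

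(iv) Let $E$ be effective, supported on the $D_j$, with $\{E\}\in\MN$. For small $t>0$ the divisor $N(\alpha)-tE$ is effective, and removing it from $\alpha$ leaves the modified nef class $Z(\alpha)+t\{E\}$. By (iii), $N(\alpha)-tE\geq N(\alpha)$, so $E=0$.\fin

\subsection{Exceptional divisors and extremal rays}

By (ii) and (iii), $N(\alpha)$ is the least effective $\R$-divisor whose removal leaves a modified nef class. Hence $N$ is homogeneous and subadditive, and vanishes exactly on $\MN$. In other words, $Z$ is a concave homogeneous projection of $\psef$ onto $\MN$.

\begin{cor}
(i) An effective $\R$-divisor $E$ is exceptional iff $N(\{E\})=E$. In that case its components have independent classes, and $[E]$ is the only positive current in $\{E\}$.

\noindent(ii) An extremal ray of $\psef$ outside $\MN$ is spanned by an exceptional prime. The rays of distinct primes can accumulate only in $\MN$.

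\noindent(iii) There are at most countably many exceptional primes, and $Z^{-1}(0)$ is the union of the simplicial cones spanned in $NS(X)_\R$ by the exceptional families.
\end{cor}

\pf (i) The divisor $E-N(\{E\})$ is effective, is supported on $E$, and has modified nef class. It therefore vanishes if $E$ is exceptional. The converse and the independence are (iv) and (i) of the theorem. For a positive $S\in\{E\}$, the current $S-[E]$ is then positive by (iii) of the theorem, and has class zero.

(ii) If $\alpha\notin\MN$ spans an extremal ray, the class of any component of $N(\alpha)$ lies on that ray. Now let $t_k\{D_k\}\to\alpha$, with $t_k>0$ and the $D_k$ distinct. Choose smooth forms $\eta_k\in\alpha-t_k\{D_k\}$ tending to $0$. Given $\ep$ and $D$, the current $t_k[D_k]+\eta_k$ lies in $\alpha[-\ep\omega]$ and has Lelong number zero along $D$ for large $k$. Thus $N(\alpha)=0$.

(iii) The classes of exceptional primes are distinct by (i) and lie outside $\MN$. By (ii) they form a discrete, hence countable, set. Finally $Z(\alpha)=0$ means $\alpha=\{N(\alpha)\}$, and (i) applies.\fin

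\section{Surfaces and hyper-K\"ahler manifolds}

\subsection{Notations}

From now on $\omega$ is a K\"ahler form, $n=2m$, and we are in one of two cases.

In the first, $X$ is a compact K\"ahler surface. We put $\Theta=1$ and let $dV$ be any smooth volume form of mass $1$.

In the second, $X$ is hyper-K\"ahler, that is, simply connected with $H^0(X,\Omega^2_X)$ spanned by a symplectic form $\sigma$. We scale $\sigma$ so that $dV:=(\sigma\ov\sigma)^m$ has mass $1$, and put
$$\Theta:=\frac m2\binom{2m}{m}^{1/m}(\sigma\ov\sigma)^{m-1}.$$

In both cases $\Theta$ is a closed positive $(n-2,n-2)$-form. On $H^{1,1}(X,\R)$ we set
$$q(\alpha,\beta):=\int_X\alpha\wedge\beta\wedge\Theta,\qquad q(\alpha):=q(\alpha,\alpha),$$
and we apply $q$ to currents and divisors through their classes. In the hyper-K\"ahler case, $q$ is the restriction of the Beauville--Bogomolov form on $H^2(X,\C)$, scaled so that $q(\sigma+\ov\sigma)^m=\binom{2m}{m}=\int(\sigma+\ov\sigma)^n$. That form is non-degenerate and proportional to a rational form [Bea83]. With our scaling, Fujiki's relation [Fuj87] reads $\int a^n=q(a)^m$ for all $a\in H^2(X,\C)$.

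In both cases $q$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\R)$. Let $\pos$ be the component of $\{q>0\}$ containing the K\"ahler classes. It is a convex cone with self-dual closure. We write $\dual$ for the cone dual to $\psef$ under $q$.

\subsection{Two inequalities}

\begin{lem}
A semi-positive $(1,1)$-form $g$ at a point of $X$ satisfies
$$g^2\wedge\Theta\geq(g^n/dV)^{1/m}\,dV.$$
\end{lem}

\pf on a surface this is an equality. Otherwise take linear coordinates in which $\sigma=\sum_jdz_{2j-1}\wedge dz_{2j}$. Let $J$ be the standard symplectic matrix, so that $dz_a\wedge dz_c\wedge\sigma^{m-1}=\frac1mJ_{ac}\sigma^m$. For $g=i\sum G_{ab}\,dz_a\wedge d\ov z_b$ we get
$$g^2\wedge(\sigma\ov\sigma)^{m-1}=\frac1{m^2}\sum G_{ab}G_{cd}J_{ac}J_{bd}\,dV=\frac1{m^2}\operatorname{tr}(GG')\,dV,$$
where $G'=JG^{t}J^{t}$. The matrices $G$ and $G'$ are Hermitian and semi-positive, with the same determinant. The $2m$ eigenvalues of $GG'$ are thus non-negative, with product $(\det G)^2$, and $\operatorname{tr}(GG')\geq2m(\det G)^{1/m}$. Since $g^n=\binom{2m}{m}\det G\,dV$, the lemma follows.\fin

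\begin{lem}
If $R$ and $S$ are positive currents and $R$ has no divisorial part, then
$$q(R,S)\geq\int_XR_{ac}\wedge S_{ac}\wedge\Theta\geq0.$$
In particular $\MN\subset\dual$. Moreover $q(D,D')\geq0$ for distinct primes $D$, $D'$.
\end{lem}

\pf apply theorem 2.3 to $R$. The sets $A_k$ have codimension at least $2$, so $(R_k+\ep_k\omega)\wedge S\wedge\Theta$ is a positive measure of mass $q(R+\ep_k\omega,S)$. Discarding $A_k$ and the singular part of $S$ gives
$$q(R+\ep_k\omega,S)\geq\int_{X\setminus A_k}(R_k+\ep_k\omega)\wedge S_{ac}\wedge\Theta.$$
The integrands are non-negative, and Fatou's lemma yields the inequality. If $p\in\MN$, it applies to a current in $p+\ep\{\omega\}$ for every $\ep>0$, whence $p\in\dual$. Finally, $q(D,D')$ is the integral of $\Theta$ over the effective cycle $D\cdot D'$.\fin

\subsection{Currents in the positive cone}

\begin{prop}
Every $\alpha\in\pos$ contains a positive current $T$ such that $T_{ac}^n\geq q(\alpha)^m\,dV$ almost everywhere.
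\end{prop}

\pf put $\mu=q(\alpha)^m\,dV$. It is enough to find a current $T\in\alpha$ such that
\begin{equation}
\int_XT\wedge h^{n-1}\geq\Phi(h):=\int_X\mu^{1/n}(h^n)^{1-1/n}\tag{$*$}
\end{equation}
for all Hermitian forms $h$. Indeed, such a $T$ is positive, as every strictly positive $(n-1,n-1)$-form is some $h^{n-1}$. Replacing $h$ by $f^{1/(n-1)}h$, with $f>0$ an arbitrary smooth function, turns $(*)$ into an inequality between measures. Its absolutely continuous part is
$$T_{ac}\wedge h^{n-1}\geq\mu^{1/n}(h^n)^{1-1/n}\quad\text{a.e.}$$
Letting $h$ run through a countable dense set, we see that at almost every $x$ this holds for all positive definite forms $h$ at $x$. For $h=T_{ac}(x)+\delta\omega$ the left side is at most $h^n$, so $h^n\geq\mu$ at $x$. Now let $\delta\to0$.

\subsubsection{Construction on a surface}

Fix a smooth form $\theta\in\alpha$. Let $W$ be the space of smooth real $dd^c$-closed $(1,1)$-forms. We first show that $\int\theta\wedge h\geq\Phi(h)$ for every Hermitian $h\in W$.

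By the $\partial\db$-lemma, $\partial h=\partial\db u$ for some $(1,0)$-form $u$. The real form $h+\partial u+\ov{\partial u}$ is then closed. Its class $\beta$ has type $(1,1)$, as one sees by subtracting $d(u+\ov u)$. We have $q(\beta,\omega)=\int h\wedge\omega>0$ and
$$q(\beta)=\int h^2+2\int\partial u\wedge\ov{\partial u}\geq\int h^2>0,$$
so $\beta\in\pos$. The Hodge index theorem and the Cauchy--Schwarz inequality give
$$\int\theta\wedge h=q(\alpha,\beta)\geq\sqrt{q(\alpha)q(\beta)}\geq\Big(\int\mu\int h^2\Big)^{1/2}\geq\Phi(h).$$

Since $n=2$, the function $\Phi$ is concave. In the product of the space of smooth real $(1,1)$-forms with $\R$, the open convex set $U=\{(h,s):h>0,\ s<\Phi(h)\}$ thus misses the subspace $L=\{(h,\int\theta\wedge h):h\in W\}$. By Hahn--Banach, some continuous linear form $(h,s)\mapsto\int T\wedge h-cs$ vanishes on $L$ and is positive on $U$. Here $T$ is a real $(1,1)$-current, not yet known to be closed. Since $(\omega,0)\in U$ and $\omega\in W$, we have $0<\int T\wedge\omega=c\,q(\alpha,\omega)$. We may therefore take $c=1$, and $(*)$ follows.

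The current $T-\theta$ annihilates $W$, which contains the $(1,1)$-part of every closed real $2$-form. Hence $T-\theta$ is exact, and $T\in\alpha$ by the $\partial\db$-lemma.

\subsubsection{Construction on a hyper-K\"ahler manifold}

By the local Torelli theorem [Bea83, Th\'eor\`eme 5], $X$ is the central fibre of a family $(X_t)_{t\in B}$ of hyper-K\"ahler manifolds over a ball, such that the lines $H^{2,0}(X_t)=\C\sigma_t$ fill an open subset of the quadric $\{q=0\}\subset\mathbf{P}H^2(X,\C)$. We view the $X_t$ as a smooth family of complex structures on one manifold. After shrinking $B$, they carry K\"ahler forms $\omega_t$ varying smoothly, with $\omega_0=\omega$. The $(1,1)$-component $\alpha_t$ of $\alpha$ on $X_t$ tends to $\alpha$ as $t\to0$. The locus where a given integral class has type $(p,p)$ is analytic in $B$ (see [Voi02] for these standard facts). Call $t$ \emph{general} if it avoids all such loci other than $B$ itself. General points are dense, by Baire's theorem.

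We claim that $\alpha_t$ is K\"ahler for small general $t$; the argument is that of [Huy03a]. Let $Y\subset X_t$ be irreducible of dimension $d>0$, and consider the non-zero polynomial $f(a)=\int_Ya^d$ on $H^2(X,\C)$. The class of $Y$ has type $(n-d,n-d)$ on every $X_s$, so its product with $\sigma_s^k$ vanishes when $2k>d$. By the binomial formula, $f$ vanishes to order at least $d/2$ at each $\sigma_s$. The form $q$ is irreducible, having rank at least $3$, so $q^{\lceil d/2\rceil}$ divides $f$. Hence $d$ is even and $f$ is a constant multiple of $q^{d/2}$. For small $t$, $q$ is positive on the segment joining $\{\omega_t\}$ to $\alpha_t$, because this holds at $t=0$. Each such $f$ is then positive on the segment, and the Demailly--P\u{a}un theorem proves the claim.

For these $t$, Yau's theorem provides K\"ahler forms $g_t\in\alpha_t$ on $X_t$ with $g_t^n=q(\alpha_t)^m\,dV$. Their masses $\int g_t\wedge\omega_t^{n-1}$ depend only on cohomology classes, and so are bounded. Along a sequence $t\to0$, the $g_t$ thus converge weakly, as forms with measure coefficients, to a closed current $T$ in the de Rham class $\alpha$. The complex structures converge uniformly, so $T$ has type $(1,1)$ on $X$, and $T\in\alpha$ by the $\partial\db$-lemma.

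Let $h$ be a Hermitian form on $X$. Its $(1,1)$-part $h_t$ on $X_t$ is positive for small $t$ and tends uniformly to $h$. The inequality between the means of the eigenvalues of $g_t$ relative to $h_t$ gives
$$\int g_t\wedge h_t^{n-1}\geq\int(g_t^n)^{1/n}(h_t^n)^{1-1/n}.$$
In the limit this is $(*)$, and proposition 4.3 is proved.\fin

\subsection{Duality of cones}

\begin{theo}
On a compact K\"ahler surface or hyper-K\"ahler manifold, $\MN=\dual$.
\end{theo}

\pf lemma 4.2 gives one inclusion. Proposition 4.3 gives $\pos\subset\psef$, hence $\dual\subset\ov\pos$. Let $p\in\dual$ and $\ep>0$. The class $\alpha=p+\ep\{\omega\}$ lies in $\pos$. It is also interior to $\dual$, since $\dual$ contains the open K\"ahler cone.

Take $T\in\alpha$ as in proposition 4.3, and write $T=R+\Delta$ with $\Delta$ the divisorial part. As $\Delta$ is carried by a set of measure zero, $R_{ac}=T_{ac}$. Lemmas 4.1 and 4.2 give
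$$q(\alpha)\leq\int_XT_{ac}^2\wedge\Theta\leq q(R,T)=q(\alpha)-q(\Delta,\alpha).$$
But an interior point of $\dual$ is strictly positive against every non-zero pseudo-effective class. Hence $\{\Delta\}=0$, and so $\Delta=0$. The current $T-\ep\omega\in p[-\ep\omega]$ thus has no divisorial part, and $p\in\MN$.\fin

\noindent{\bf Remark}: on a surface, $\MN$ is the nef cone. Indeed, by theorem 2.3 a class $p\in\MN$ contains, for each $\ep>0$, a current $T\geq-\ep\omega$ which is smooth apart from finitely many logarithmic poles. Near each pole write $T+\ep\omega=dd^cu$, and replace $u$ by a regularized maximum of $u$ and a very negative constant. The result is a smooth member of $p[-\ep\omega]$.

\begin{cor}
A pseudo-effective class $\alpha$ with $q(\alpha,D)\geq0$ for all primes $D$ is modified nef.
\end{cor}

\pf for $\beta\in\psef$, both terms of $q(\alpha,\beta)=q(\alpha,Z(\beta))+q(\alpha,N(\beta))$ are non-negative, the first because $Z(\beta)\in\dual$. Thus $\alpha\in\dual=\MN$.\fin

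\subsection{Exceptional families}

\begin{theo}
Distinct primes $D_1,\dots,D_r$ form an exceptional family iff the matrix $M=(q(D_i,D_j))$ is negative definite.
\end{theo}

\pf an effective $\R$-divisor $E$ with modified nef class has $q(E)\geq0$, so a negative definite family is exceptional. Conversely, suppose that the largest eigenvalue $\lambda$ of $M$ is non-negative. The off-diagonal entries of $M$ are non-negative, so replacing the coordinates of a vector $x$ by their absolute values does not decrease $x^tMx$. Hence $\lambda$ has an eigenvector $x$ with all $x_j\geq0$. The divisor $E=\sum x_jD_j\neq0$ satisfies $q(E,D_j)=\lambda x_j\geq0$, and $q(E,D)\geq0$ for every other prime $D$. By corollary 4.5, the family is not exceptional.\fin

\subsection{Orthogonality and rationality}

\begin{theo}
Let $\alpha$ be a pseudo-effective class on a compact K\"ahler surface or hyper-K\"ahler manifold. Then $q(Z(\alpha),N(\alpha))=0$. Conversely, if $\alpha=p+\{E\}$ with $p$ modified nef, $E$ an exceptional effective $\R$-divisor and $q(p,E)=0$, then $E=N(\alpha)$ and $p=Z(\alpha)$.
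\end{theo}

\pf the class $Z(\alpha)$ is non-negative against every prime. Suppose that $q(Z(\alpha),D)>0$ for a component $D$ of $N(\alpha)$. For small $t>0$, the class $Z(\alpha)+t\{D\}$ is still non-negative against every prime, so it is modified nef by corollary 4.5. Theorem 3.2 (iii) then gives $N(\alpha)-tD\geq N(\alpha)$, which is absurd.

For the converse, $F=E-N(\alpha)$ is effective by theorem 3.2 (iii), and $Z(\alpha)=p+\{F\}$. From $0\leq q(p,F)\leq q(p,E)=0$ we get $q(F)=q(Z(\alpha),F)\geq0$. Since $F$ is supported on $E$, theorem 4.6 forces $F=0$.\fin

\begin{cor}
If $\alpha$ is a rational pseudo-effective class, then $N(\alpha)$ is a $\Q$-divisor. If $\alpha=\{L\}$ for a divisor $L$, and $P=L-N(\alpha)$, then $H^0(X,kP)=H^0(X,kL)$ for every integer $k>0$ such that $kP$ is integral.
\end{cor}

\pf we have just seen that $Z(\alpha)$ is orthogonal to each component $D_j$ of $N(\alpha)$. The coefficients $a_i$ of $N(\alpha)$ thus solve the invertible system $\sum_ia_i\,q(D_i,D_j)=q(\alpha,D_j)$, which is rational after rescaling $q$. Every member of $|kL|$ dominates $kN(\alpha)$ by theorem 3.2 (iii), whence the last assertion.\fin

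\section{References}

Section and statement numbers in [Bou02] refer to the arXiv version.

\begin{itemize}
\item{\bf [Bau09]} Bauer, T. --- {\sl A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. {\bf 18} (2009), 789--793.
\item{\bf [BCK12]} Bauer, T.; Caib\u{a}r, M.; Kennedy, G. --- {\sl Zariski decomposition: a new (old) chapter of linear algebra}, Amer. Math. Monthly {\bf 119} (2012), 25--41.
\item{\bf [Bea83]} Beauville, A. --- {\sl Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. {\bf 18} (1983), 755--782.
\item{\bf [Bou02]} Boucksom, S. --- {\sl On the volume of a line bundle}, Internat. J. Math. {\bf 13} (2002), 1043--1063; arXiv:math/0201031.
\item{\bf [Bou04]} Boucksom, S. --- {\sl Higher dimensional Zariski decompositions}, arXiv:math/0204336; published as {\sl Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 45--76.
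\item{\bf [Buc99]} Buchdahl, N. --- {\sl On compact K\"ahler surfaces}, Ann. Inst. Fourier {\bf 49} (1999), 287--302.
\item{\bf [Dem92]} Demailly, J.-P. --- {\sl Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.
\item{\bf [Dem12]} Demailly, J.-P. --- {\sl Complex analytic and differential geometry}, online book, version of 2012.
\item{\bf [DP04]} Demailly, J.-P.; P\u{a}un, M. --- {\sl Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.
\item{\bf [DPS01]} Demailly, J.-P.; Peternell, T.; Schneider, M. --- {\sl Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. {\bf 12} (2001), 689--741.
\item{\bf [Fuj87]} Fujiki, A. --- {\sl On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. {\bf 10} (1987), 105--165.
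\item{\bf [Huy03a]} Huybrechts, D. --- {\sl Erratum: Compact hyperk\"ahler manifolds: basic results}, Invent. Math. {\bf 152} (2003), 209--212; arXiv:math/0106014.
\item{\bf [Huy03b]} Huybrechts, D. --- {\sl The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. {\bf 326} (2003), 499--513; arXiv:math/9909109.
\item{\bf [KMPP19]} Kapustka, M.; Mongardi, G.; Pacienza, G.; Pokora, P. --- {\sl On the Boucksom--Zariski decomposition for irreducible symplectic varieties and bounded negativity}, arXiv:1911.03367.
\item{\bf [Lam99]} Lamari, A. --- {\sl Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier {\bf 49} (1999), 263--285.
\item{\bf [Nak04]} Nakayama, N. --- {\sl Zariski-decomposition and abundance}, MSJ Memoirs {\bf 14} (2004).
\item{\bf [Siu74]} Siu, Y.-T. --- {\sl Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. {\bf 27} (1974), 53--156.
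\item{\bf [Tos26]} Tosatti, V. --- {\sl Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.
\item{\bf [Voi02]} Voisin, C. --- {\sl Th\'eorie de Hodge et g\'eom\'etrie alg\'ebrique complexe}, Cours Sp\'ecialis\'es {\bf 10}, Soc. Math. France (2002).
\item{\bf [Yau78]} Yau, S.-T. --- {\sl On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.
\item{\bf [Zar62]} Zariski, O. --- {\sl The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. {\bf 76} (1962), 560--615.
\end{itemize}

\end{document}
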